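# Exponential intersection tails for the loop-erased random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two independent loop-erased random walks on $\mathbb Z^d$, $d\ge5$, and show that the number of their common points has an exponential tail. The loop-erased walk thus has the exponential intersection tails property of Benjamini, Pemantle and Peres, which the simple random walk has in no dimension. We deduce that a loop-erased walk and an independent simple random walk share more than $n$ points with probability $\exp(-\Theta(n^{(d-2)/(d-1)}))$. We also show that the loop-erased walk has more than $n$ points in a set $\Lambda$ with probability at most $C\exp(-cn^2/|\Lambda|)$, and that this is sharp for densely occupied boxes.

MSC 2020 *subject classifications.* 60G50, 60F10, 60K35

## 1 Introduction

A random infinite path has *exponential intersection tails* (EIT) if the number of vertices shared by two independent copies has an exponential moment. This is the condition under which a second moment method can be run along the path. Cox and Durrett [8], following an idea of Kesten, used it to bound the critical probability of oriented percolation. Benjamini, Pemantle and Peres [6] singled it out, and showed that it implies the existence of transient percolation clusters when the parameter is close to one. It has since been used to hide a path in a random scenery [7] and to prove long-range order in disordered spin systems [10].

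The standard examples on $\mathbb Z^d$ all leave the origin at linear speed. The simple random walk is not an example. Two independent ranges $\mathcal R,\mathcal R'$ have a finite intersection when $d\ge5$ [9], but Khanin, Mazel, Shlosman and Sinai [11] found that its tail is only stretched exponential. The precise result is the following.

**Theorem 1.1** (Asselah and Schapira [1]). *Let $d\ge5$. As $n\to\infty$, the quantity $-n^{-(d-2)/d}\log\mathbb P(|\mathcal R\cap\mathcal R'|>n)$ converges to a positive and finite limit.*

The cause is that both walks can fold into a small box at low cost. This raises the question of whether erasing the loops restores EIT. To the best of our recollection, the question goes back to Benjamini's Saint-Flour notes [4]. The loop-erased walk was introduced by Lawler [12], and it describes the branches of the uniform spanning forest [16]. For $d\ge5$ it keeps a positive fraction of the steps and converges to Brownian motion, so that its typical behaviour is that of a simple random walk. We know of no bound on its intersection tail of better order than the one inherited from Theorem 1.1.

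### 1.1 Statement of results

Let $\eta,\eta'$ be independent loop-erased random walks on $\mathbb Z^d$, and let $\mathcal R$ be the range of an independent simple random walk. All three start from the origin. Our main result answers the question above.

**Theorem 1.2.** *Let $d\ge5$. There exist $c,C>0$ such that for all $n\ge1$,*
$$e^{-Cn}\le\mathbb P(|\eta\cap\eta'|>n)\le Ce^{-cn}.$$

Here is one consequence. Label the sites of $\eta$ with law $\mu'$ and the other sites with law $\mu$, independently, where $\mu,\mu'$ have full support on a finite set. As computed in [7], the likelihood ratio of the labels in a finite set $\Lambda$ with respect to $\mu^{\otimes\Lambda}$ has second moment $\mathbb E[\zeta^{|\eta\cap\eta'\cap\Lambda|}]$, where $\zeta=\sum\mu'^2/\mu$. So for $\mu'$ close to $\mu$, the law of the scenery is absolutely continuous with respect to $\mu^{\otimes\mathbb Z^d}$. For the simple random walk, Berger and Peres [7] proved that it is singular whenever $\mu'\neq\mu$.

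If only one of the two walks is loop-erased, a third exponent appears.

**Theorem 1.3.** *Let $d\ge5$. There exist $c,C>0$ such that for all large $n$,*
$$\exp\big(-Cn^{\frac{d-2}{d-1}}\big)\le\mathbb P(|\eta\cap\mathcal R|>n)\le\exp\big(-cn^{\frac{d-2}{d-1}}\big).$$

We also obtain the cost of occupying a fixed set.

**Theorem 1.4.** *Let $d\ge5$. There exist $c,C>0$ such that for every finite nonempty $\Lambda\subset\mathbb Z^d$ and every $n\ge1$,*
$$\mathbb P(|\eta\cap\Lambda|>n)\le C\exp(-cn^2/|\Lambda|).$$
*Furthermore, if $\Lambda=(-R,R)^d\cap\mathbb Z^d$ and $R^{d-2}\le n\le cR^d$, this probability is at least $\exp(-Cn^2/R^d)$.*

The bound inherited from the simple random walk is $C\exp(-cn/|\Lambda|^{2/d})$. Theorem 1.4 improves on it as soon as $n\gg|\Lambda|^{1-2/d}$.

### 1.2 Sketch of proof

#### 1.2.1 Heuristics for Theorem 1.2

Two pieces of random walk of diameter $r$, placed in the same box of side $r$, meet with probability of order $r^{4-d}$. A self-avoiding path that crosses this box $m$ times should therefore pay $\exp(-cm^2r^{4-d})$. On the other hand, two independent paths that both cross it $m$ times have about $m^2r^{4-d}$ common points there. Cost and gain have the same order at every scale, so the proof cannot afford to lose even a logarithm.

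We show that the sum of $\mathbb P(A\subset\eta)^2$ over all sets $A$ of size $k$ is at most $C^k$. The probability that $\eta$ visits $A$ in a given order is bounded by a product of Green's functions, but there are $k!$ orders. We first improve this bound by a factor which penalises long jumps out of crowded boxes. Each new crossing of a box either risks hitting the earlier ones, or increases their hitting probability. This growth up to saturation is analogous to the capacity estimate of Ráth and Sapozhnikov [17] for a union of independent walks. The principle that a dense loop-erased path is soon hit by the walk was used by Benjamini and Kozma [5] on the torus.

We then choose the penalties by a recursion on nested boxes, similar to the conductance recursion on trees (see [15]). It replaces the Green's function by a screened kernel. Finally, we use this kernel to define a random ordering of $A$, and apply the Cauchy–Schwarz inequality with respect to its law. This removes the factor $k!$.

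#### 1.2.2 Heuristics for Theorems 1.3 and 1.4

Both upper bounds follow from the same estimate by Cauchy–Schwarz. For the lower bounds, we steer the walk many times through a grid of boxes while it avoids its past. In the strategy for Theorem 1.3, $\eta$ has density $1/R$ in a box of side $R$, and $\mathcal R$ has positive density there. Each of these events costs $\exp(-CR^{d-2})$, and together they produce of the order of $R^{d-1}$ common points.

### 1.3 Structure of the article

Section 2 gathers the notation and the classical facts that we use. Section 3 proves Theorem 1.2. Section 4 proves Theorems 1.3 and 1.4, using the main estimate of Section 3.

## 2 Definitions, notations and known results

### 2.1 Notations and a useful result

Throughout, $d\ge5$. We write $\|\cdot\|$ for the supremum norm, $B(z,r)=\{x\in\mathbb Z^d:\|x-z\|<r\}$ and $B(r)=B(0,r)$. Constants depend only on $d$ unless otherwise indicated. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$.

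Paths are nearest-neighbour. A path $\omega=(\omega_0,\dots,\omega_n)$ has length $|\omega|=n$ and weight $w(\omega)=(2d)^{-n}$, and we set $\omega[s,t]=\{\omega_s,\dots,\omega_t\}$. Let $G_U(x,y)$ be the total weight of the paths from $x$ to $y$ inside $U$, and let $G=G_{\mathbb Z^d}$. The simple random walk $X$ satisfies (see [14])
$$\mathbb P_x(X_t=y)\lesssim t^{-d/2},\qquad G(x,y)\asymp(1+\|x-y\|)^{2-d}.\tag{2.1}$$
In particular $\sum_xG(0,x)^2<\infty$, and
$$G(x,y)G(y,z)\lesssim G(x,z)\big(G(x,y)+G(y,z)\big).\tag{2.2}$$

The next lemma is an instance of Khas'minskii's classical argument.

**Lemma 2.1.** *For every $\beta>0$ there exists $D\ge1$ such that for all $a,b\in\mathbb Z^d$,*
$$\sum_{\omega:a\to b}w(\omega)\exp\Big(\beta\sum_{t=0}^{|\omega|}(D+\|\omega_t-a\|)^{-21/8}\Big)\le2G(a,b).$$

*Proof.* Let $V(x)=\beta(D+\|x-a\|)^{-21/8}$, so that $V(x)\le\beta D^{-1/8}(1+\|x-a\|)^{-5/2}$. Replacing $\|x-a\|$ and $\|x-y\|$ by their minimum gives $\sum_xG(y,x)V(x)\lesssim\beta D^{-1/8}$, uniformly in $y$. For $D$ large we thus have $V\le1$ and, by (2.2),
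$$\sum_xG(y,x)\,2V(x)\,G(x,b)\le\tfrac12G(y,b).$$
Bound $e^V$ by $1+2V$ and expand the product over $t$. The terms with $n$ factors $2V$ contribute at most
$$\sum_{x_1,\dots,x_n}G(a,x_1)\,2V(x_1)\,G(x_1,x_2)\cdots2V(x_n)\,G(x_n,b)\le2^{-n}G(a,b).\qquad\square$$

### 2.2 Loop-erased random walk

Let $X$ start from $0$. Set $\sigma_{-1}=-1$, and let $\sigma_i$ be the time of the last visit of $X$ to the point $X_{\sigma_{i-1}+1}$. The *loop-erased random walk* is $\eta=(X_{\sigma_i})_{i\ge0}$. We identify it with its set of vertices.

For a self-avoiding path $\gamma=(\gamma_0,\dots,\gamma_n)$, let
$$F(\gamma)=\prod_{j=0}^nG_{\mathbb Z^d\setminus\{\gamma_0,\dots,\gamma_{j-1}\}}(\gamma_j,\gamma_j).\tag{2.3}$$
We use two classical facts (see [14, Chapter 9]). First, $F(\gamma)=\det(G(\gamma_i,\gamma_j))_{i,j}$, so $F$ is unchanged when $\gamma$ is reversed. Second, if $\gamma_0=0$, then $\eta$ begins with $\gamma$ with probability
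$$w(\gamma)F(\gamma)\,\mathbb P_{\gamma_n}(X[1,\infty)\cap\gamma=\varnothing).$$

For a sequence $\mathbf a=(a_0,\dots,a_k)$ of distinct points, let $M(\mathbf a)$ be the sum of $w(\gamma)F(\gamma)$ over the self-avoiding paths from $a_0$ to $a_k$ which visit $a_0,\dots,a_k$ in this order. Then
$$M(a_0,\dots,a_k)=M(a_k,\dots,a_0),\tag{2.4}$$
and if $a_0=0$,
$$\mathbb P(\eta\text{ visits }a_1,\dots,a_k\text{ in this order})\le M(\mathbf a).\tag{2.5}$$
Multipoint estimates of this kind were used in [3, 2] to control the length of the loop-erased walk.

A time $t$ is a *cut time* of a path if no point is visited both at a time $\le t$ and at a time $>t$. Distinct cut times correspond to distinct points. If $t$ is a cut time of $X$, then $t$ is one of the $\sigma_i$, and so $X_t\in\eta$.

For $d\ge5$, time $0$ is a cut time of the two-sided simple random walk with a probability $c_*>0$ (see [12, 13]). The ergodic theorem then gives the following.

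**Lemma 2.2.** *For the two-sided simple random walk, the proportion of cut times in a given interval of length $n$ converges in probability to $c_*$ as $n\to\infty$.*

### 2.3 Cubes and strands

Let $r_j=8^j$. The *cubes of level $j\ge0$* are the sets $Q=z+\{0,\dots,r_j-1\}^d$ with $z\in r_j\mathbb Z^d$, and we write $z_Q=z$ and $r_Q=r_j$. A cube of level $j\ge1$ is the union of $8^d$ cubes of level $j-1$, its *children*. Let $Q_j(x)$ be the cube of level $j$ containing $x$. If $Q'$ is a child of $Q$, then
$$\|y-z_{Q'}\|\le3r_{Q'}\ \Longrightarrow\ \|y-z_Q\|\le\tfrac32r_Q.\tag{2.6}$$

Set $J(x,y)=\lfloor\log_8\|x-y\|\rfloor$ for $x\ne y$, and $J(x,x)=0$. With $J=J(x,y)$ we have $\|x-y\|<8r_J$ and $G(x,y)\lesssim r_J^{2-d}$.

**Definition 2.3** (Strand and core). Let $\omega$ start in $B(z_Q,2r_Q)$ and leave $B(z_Q,3r_Q)$. Its *$Q$-strand* $\xi$ is the part of $\omega$ between its first exit times from these two balls. The *core* of $\xi$ is
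$$\xi^\circ=\big\{\xi_t:\ t\text{ is a cut time of }\xi,\ \ (5r_Q)^{7/4}\le t\le|\xi|-(5r_Q)^{7/4}\big\}.$$

Let $\nu_Q$ be the law of the $Q$-strand of a simple random walk started from $z_Q$. Apply Harnack's inequality [14, Chapter 6] to the exit distribution of $B(z_Q,2r_Q)$. It gives a constant $C_H$ such that, for any starting point $y$ with $\|y-z_Q\|\le\frac32r_Q$, the law $\nu$ of the $Q$-strand satisfies
$$C_H^{-1}\nu_Q\le\nu\le C_H\nu_Q.\tag{2.7}$$
Finally, for $H\subset\mathbb Z^d$, let $h_Q(H)=\nu_Q(\xi\cap H\ne\varnothing)$.

## 3 Intersection of two loop-erased walks

### 3.1 Proof of the upper bound

For a random set $\mathcal X\subset\mathbb Z^d$, let
$$\Sigma_k(\mathcal X)=\sum_{A\subset\mathbb Z^d\setminus\{0\},\ |A|=k}\mathbb P(A\subset\mathcal X)^2.$$
The main estimate of the article is the following.

**Proposition 3.1.** *There exists $C$ such that $\Sigma_k(\eta)\le C^k$ for all $k\ge1$.*

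*Proof of the upper bound in Theorem 1.2.* Let $N=|\eta\cap\eta'|-1$. Then $\mathbb E\binom Nk=\Sigma_k(\eta)$, so $\mathbb E[(1+\varepsilon)^N]=\sum_k\varepsilon^k\Sigma_k(\eta)$ is finite for small $\varepsilon$. Markov's inequality concludes. $\square$

The rest of this subsection proves Proposition 3.1.

#### 3.1.1 Mutual avoidance of strands

Our first lemma says that a strand is unlikely to avoid a set without increasing its hitting probability. The set is arbitrary.

**Lemma 3.2.** *For every $\delta>0$ there exists $\kappa>0$ such that, for every cube $Q$ with $r_Q$ large enough (depending on $\delta$) and every $H\subset\mathbb Z^d$,*
$$\nu_Q\Big(\xi\cap H=\varnothing,\ \ h_Q(H\cup\xi^\circ)<h_Q(H)+\kappa r_Q^{4-d}\Big)\le\delta.$$

*Proof.* Write $r=r_Q$ and $z=z_Q$. A strand travels a distance at least $r$. So for some $\epsilon=\epsilon(\delta)>0$, its length is at least $\epsilon r^2$ with probability at least $1-\delta/4$. Since $r^{7/4}=o(r^2)$, Lemma 2.2 gives $c_1=c_1(\delta)>0$ such that $\nu_Q(|\xi^\circ|<c_1r^2)\le\delta/2$ for large $r$.

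Let $\mathcal B$ be the event in the statement, and suppose that $\nu_Q(\mathcal B)>\delta$. Take $\xi,\tilde\xi$ independent with law $\nu_Q$, and set
$$Z=|\xi^\circ\cap\tilde\xi^\circ|\,\mathbf 1\{\xi\in\mathcal B,\ \tilde\xi\in\mathcal B\}.$$
Cores lie in $B(z,3r)$, so by Cauchy–Schwarz,
$$\mathbb E[Z]=\sum_x\nu_Q(x\in\xi^\circ,\ \xi\in\mathcal B)^2\ge\frac{(c_1r^2\delta/2)^2}{(6r)^d}.$$

Next, $\nu_Q(x\in\xi)\lesssim r^{2-d}$ for every $x$. Indeed, $x$ is at distance at least $r$ either from $z$ or from every possible starting point of the strand. The strong Markov property then gives $\nu_Q(x,y\in\xi)\lesssim r^{2-d}G(x,y)$. Therefore
$$\mathbb E[Z^2]\lesssim r^{4-2d}\sum_{x,y\in B(z,3r)}G(x,y)^2\lesssim r^{4-d}.$$
It follows that $\mathbb P(Z>0)\ge\mathbb E[Z]^2/\mathbb E[Z^2]\ge c_2r^{4-d}$, where $c_2>0$ depends on $\delta$ but not on $\kappa$.

However, if $Z>0$, then $\xi\in\mathcal B$, and $\tilde\xi$ avoids $H$ and hits $\xi^\circ$. Hence
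$$\mathbb P(Z>0)\le\mathbb E\big[\mathbf 1\{\xi\in\mathcal B\}\big(h_Q(H\cup\xi^\circ)-h_Q(H)\big)\big]\le\kappa r^{4-d}.$$
This is a contradiction for $\kappa=c_2/2$. $\square$

Fix distinct points $a_0,\dots,a_k$, and let $J_i=J(a_{i-1},a_i)$. We say that the index $i$ *uses* the cubes $Q_j(a_{i-1})$ with $0\le j<J_i$. If $i$ uses $Q$, then $\|a_i-a_{i-1}\|\ge8r_Q$, so every path from $a_{i-1}$ to $a_i$ has a $Q$-strand.

Let $\omega^1,\dots,\omega^k$ be paths started from $a_0,\dots,a_{k-1}$. We call them *$r_*$-separated* if the following holds whenever $l<i$ use the same cube $Q$ and $r_Q\ge r_*$: the $Q$-strand of $\omega^i$ avoids the core of the $Q$-strand of $\omega^l$.

For a nonnegative family $v=(v_Q)$ indexed by the cubes of all levels, write
$$v_j(x)=v_{Q_j(x)},\qquad\mathcal E(v)=\sum_Qv_Q^2\,r_Q^{d-4}.$$

**Lemma 3.3.** *Let $\lambda>0$, and let $r_*$ be large enough depending on $\lambda$. There exists $C'=C'(\lambda,r_*)$ such that, for every such sequence and every family $v$ with values in $[0,1]$, independent simple random walks $X^1,\dots,X^k$ started from $a_0,\dots,a_{k-1}$ are $r_*$-separated with probability at most*
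$$\exp\Big(C'k+C'\mathcal E(v)-\lambda\sum_{i=1}^k\sum_{j<J_i}v_j(a_{i-1})\Big).$$

*Proof.* Apply Lemma 3.2 with $\delta=e^{-\lambda}/(2C_H)$. We go through the pairs $(i,j)$ with $j<J_i$ and $r_j\ge r_*$ in lexicographic order. At step $(i,j)$, let $Q=Q_j(a_{i-1})$, and reveal $X^i$ until it leaves $B(z_Q,3r_Q)$. By (2.6), the part of $X^i$ revealed earlier stays within distance $\frac32r_Q$ of $z_Q$. The conditional law of the $Q$-strand $\xi$ of $X^i$ therefore satisfies (2.7).

Let $H$ be the union of the cores of the $Q$-strands of the walks $X^l$, over the indices $l<i$ which use $Q$. This set is known before the step. Call the step *productive* if
$$h_Q(H)<C_H\lambda v_Q\qquad\text{and}\qquad h_Q(H\cup\xi^\circ)\ge h_Q(H)+\kappa r_Q^{4-d}.$$
Define
$$Y_{i,j}=\mathbf 1\{\xi\cap H=\varnothing\}\exp\big(-2\lambda v_Q\mathbf 1\{\text{the step is productive}\}\big).$$

We claim that the conditional expectation of $Y_{i,j}$ given the earlier steps is at most $y=e^{-\lambda v_Q}$. If $h_Q(H)\ge C_H\lambda v_Q$, then by (2.7) the strand avoids $H$ with probability at most $1-\lambda v_Q\le y$. Otherwise, let $p$ be the conditional probability that $\xi$ avoids $H$ and the step is not productive. Lemma 3.2 and (2.7) give $p\le e^{-\lambda}/2\le y/2$. The conditional expectation is then at most
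$$p+(1-p)y^2=y^2+p(1-y)(1+y)\le y^2+y(1-y)=y.$$
This proves the claim, and consequently
$$\mathbb E\Big[\prod_{(i,j)}Y_{i,j}\Big]\le\exp\Big(-\lambda\sum_{(i,j)}v_j(a_{i-1})\Big).\tag{3.1}$$

For a fixed cube $Q$, the quantity $h_Q(H)$ is nondecreasing in $i$. So at most $1+C_H\lambda\kappa^{-1}v_Qr_Q^{d-4}$ productive steps involve $Q$. When the walks are $r_*$-separated, all the indicators $\mathbf 1\{\xi\cap H=\varnothing\}$ equal one, and thus
$$\prod_{(i,j)}Y_{i,j}\ge\exp\Big(-\sum_{Q\text{ used}}2\lambda v_Q\big(1+C_H\lambda\kappa^{-1}v_Qr_Q^{d-4}\big)\Big).\tag{3.2}$$
We have $2v_Q\le v_Q^2r_Q^{d-4}+r_Q^{4-d}$, and at most $k$ cubes of each level are used. The sum in (3.2) is therefore at most $C'(k+\mathcal E(v))$. Finally, adding the pairs with $r_j<r_*$ changes the sum in (3.1) by at most $k(1+\log_8r_*)$. Comparing (3.1) and (3.2) proves the lemma. $\square$

#### 3.1.2 The cost of long jumps

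We now transfer this estimate to the loop-erased walk.

**Lemma 3.4.** *For every $\lambda>0$ there exists $C_\lambda$ such that, for every sequence $\mathbf a=(a_0,\dots,a_k)$ of distinct points with $k\ge1$, and every family $v$ with values in $[0,1]$,*
$$M(\mathbf a)\le e^{C_\lambda(k+\mathcal E(v))}\prod_{i=1}^kG(a_{i-1},a_i)\exp\Big(-\lambda\sum_{j<J_i}\big(v_j(a_{i-1})+v_j(a_i)\big)\Big).$$

*Proof.* Let $\gamma$ be a path counted in $M(\mathbf a)$, and let $\gamma^i$ be its part from $a_{i-1}$ to $a_i$. The factor of a vertex $x$ in (2.3) is the total weight of the loops at $x$ (closed paths from $x$ to $x$) which avoid the earlier vertices of $\gamma$. By (2.1), the loops longer than $T\ge1$ have total weight at most $C_0T^{-3/2}$. The others have total weight at least $1$, because of the trivial loop. So the factor is at most $\exp(C_0T^{-3/2})$ times the weight of the loops of length at most $T$.

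Take $D$ from Lemma 2.1 with $\beta=2C_0$. At each vertex $x\ne a_{i-1}$ of $\gamma^i$, we apply the above with
$$T=T_i(x)=(D+\|x-a_{i-1}\|)^{7/4}.$$
We bound the factor of $a_0$ by $G(0,0)$.

Now insert such a short loop at each vertex $x\ne a_{i-1}$ of $\gamma^i$. This gives a path $\omega^i$ from $a_{i-1}$ to $a_i$, from which $\gamma^i$ and the loops can be recovered by loop-erasure. Let $\Omega$ be the set of tuples $(\omega^1,\dots,\omega^k)$ obtained in this way. By Cauchy–Schwarz and Lemma 2.1,
$$\begin{aligned}M(\mathbf a)&\le G(0,0)\sum_\Omega\prod_{i=1}^kw(\omega^i)\exp\Big(C_0\sum_tT_i(\omega^i_t)^{-3/2}\Big)\\&\le G(0,0)\Big(\prod_{i=1}^k2G(a_{i-1},a_i)\Big)^{1/2}\Big(\sum_\Omega\prod_{i=1}^kw(\omega^i)\Big)^{1/2}.\end{aligned}\tag{3.3}$$

We claim that every tuple in $\Omega$ is $r_*$-separated if $r_*\ge D$. After time $0$, the path $\omega^i$ avoids $\gamma^l$ for all $l<i$, and a strand does not include time $0$. It thus suffices to show that if $l$ uses $Q$ and $r_Q\ge D$, then the core of the $Q$-strand of $\omega^l$ is contained in $\gamma^l$.

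Let $\tau$ be a time of $\omega^l$ corresponding to one of the cut times in Definition 2.3. It belongs to the time interval $[s,s']$ of the possibly trivial loop at some $x\in\gamma^l$, and $\omega^l_s=\omega^l_{s'}=x$. Since $s\le\tau$, we have $x\in B(z_Q,3r_Q)$, so that
$$s'-s\le(D+4r_Q)^{7/4}\le(5r_Q)^{7/4}.$$
Hence $[s,s']$ lies within the time span of the strand. As $\tau$ is a cut time of the strand, this forces $\tau=s'$. So $\omega^l_\tau=x\in\gamma^l$, which proves the claim.

Being $r_*$-separated depends on $\omega^i$ only up to its first exit from $B(z_Q,3r_Q)$, where $Q$ is the largest cube used by $i$. It does not depend on $\omega^i$ at all if $i$ uses no cube. The exit point $y$ satisfies $\|y-a_{i-1}\|\le4r_Q\le\|a_i-a_{i-1}\|/2$. Summing over the rest of $\omega^i$ therefore gives a factor $G(y,a_i)\lesssim G(a_{i-1},a_i)$. With the walks of Lemma 3.3, we obtain
$$\sum_\Omega\prod_{i=1}^kw(\omega^i)\le C^k\,\mathbb P(X^1,\dots,X^k\text{ are }r_*\text{-separated})\prod_{i=1}^kG(a_{i-1},a_i).$$
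Insert this in (3.3), and apply Lemma 3.3 with $4\lambda$ in place of $\lambda$ and with $r_*\ge D$. This yields
$$M(\mathbf a)\le e^{C_\lambda(k+\mathcal E(v))}\prod_{i=1}^kG(a_{i-1},a_i)\exp\Big(-2\lambda\sum_{j<J_i}v_j(a_{i-1})\Big).$$
By (2.4), the same bound holds with $v_j(a_i)$ in place of $v_j(a_{i-1})$. The geometric mean of the two bounds is the stated one. $\square$

#### 3.1.3 Construction of screened kernels

Let $S\subset\mathbb Z^d$ be finite and nonempty. We define a mass $m_Q$ and a normalised mass $u_Q=m_Qr_Q^{4-d}$ by induction on the level:
$$m_Q=|S\cap Q|\ \text{ at level }0,\qquad m_Q=\sum_{Q'\text{ child of }Q}\frac{m_{Q'}}{1+u_{Q'}}\ \text{ at higher levels}.$$
Each term of this sum is increasing in $m_{Q'}$ and is at most $r_{Q'}^{d-4}$. Hence $u_Q$ is nondecreasing in $S$, and $u_Q\le8^4$.

Unfolding the recursion, for $Q$ of level $j$ we have
$$m_Q=\sum_{b\in S\cap Q}\alpha_j(b),\qquad\text{where }\ \alpha_j(b)=\prod_{i<j}\frac1{1+u_{Q_i(b)}}.\tag{3.4}$$
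Consequently,
$$\mathcal E(u)=\sum_Qm_Qu_Q=\sum_{b\in S}\sum_{j\ge0}\alpha_j(b)u_{Q_j(b)}\le(1+8^4)\sum_{b\in S}\sum_{j\ge0}\big(\alpha_j(b)-\alpha_{j+1}(b)\big)\lesssim|S|.$$

Write $Q'\sim Q$ if the two cubes have the same level and are at distance at most $16r_Q$. This includes $Q'=Q$. From now on, let $v_Q=\sum_{Q'\sim Q}u_{Q'}$. The number of terms is bounded, so there is a constant $v_*$ such that
$$v_Q\le v_*,\qquad\mathcal E(v)\lesssim|S|.\tag{3.5}$$

**Definition 3.5** (Screened kernel). Let $\theta_j(x)=\prod_{i<j}(1+v_i(x))^{-1}$. With $J=J(x,y)$, set
$$K_S(x,y)=G(x,y)\,\theta_J(x)\,\theta_J(y),\qquad U_S(x)=\sum_{b\in S}K_S(b,x).$$

The kernel $K_S$ is positive, symmetric, and nonincreasing in $S$.

**Lemma 3.6.** *Let $\mathbf a=(a_0,\dots,a_k)$ be distinct points, with $k\ge1$, and let $A_i=\{a_0,\dots,a_i\}$. Then*
$$M(\mathbf a)\le C^k\prod_{i=1}^kK_{A_{i-1}}(a_{i-1},a_i).$$

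*Proof.* Build $v$ from $S=A_k$, and apply Lemma 3.4 to the family $v/v_*$ with $\lambda=v_*$. By (3.5) and the inequality $e^{-t}\le(1+t)^{-1}$, we get $M(\mathbf a)\le C^k\prod_iK_{A_k}(a_{i-1},a_i)$. We conclude since $K_{A_k}\le K_{A_{i-1}}$. $\square$

The point of the construction is that the next bound is uniform in $S$.

**Lemma 3.7.** *For every finite nonempty $S$ and every $a\in\mathbb Z^d$,*
$$\sum_{x\in\mathbb Z^d}K_S(a,x)\,U_S(x)\le C.$$

*Proof.* For $I,J\ge0$, let $W_{I,J}$ be the sum of $K_S(a,x)K_S(x,b)$ over the pairs $(x,b)\in\mathbb Z^d\times S$ with $J(a,x)=J$ and $J(x,b)=I$. Let $L=\max(I,J)$. For such a pair we claim that
$$K_S(a,x)K_S(x,b)\lesssim r_I^{2-d}r_J^{2-d}\,\theta_J(a)\,\alpha_L(b).\tag{3.6}$$
If $I\ge J$, this follows from $\theta_I(b)\le\alpha_I(b)$. If $I<J$, then $Q_i(b)\sim Q_i(x)$ for $I\le i<J$, so that $v_i(x)\ge u_{Q_i(b)}$ for these $i$. This gives $\theta_J(x)\theta_I(b)\le\alpha_J(b)$, and (3.6) follows again.

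For each $b$, there are at most $C\min(r_I,r_J)^d$ possible points $x$. Moreover $\|a-b\|<16r_L$, so $Q_L(b)\sim Q_L(a)$. By (3.4), the sum of $\alpha_L(b)$ over these $b$ is at most $r_L^{d-4}v_L(a)$. Hence
$$W_{I,J}\lesssim64^{-|I-J|}\,\theta_J(a)\,v_L(a)\lesssim64^{-|I-J|}\big(\theta_J(a)-\theta_{L+1}(a)\big).$$
The last step uses $\theta_{L+1}(a)\le\theta_J(a)/(1+v_L(a))$ and $v_L(a)\le v_*$.

For a fixed value $n$ of $I-J$, the sum over $J$ of $\theta_J(a)-\theta_{L+1}(a)$ telescopes, and is at most $|n|+1$. Therefore
$$\sum_{I,J}W_{I,J}\lesssim\sum_{n\in\mathbb Z}(|n|+1)64^{-|n|}<\infty.\qquad\square$$

#### 3.1.4 Summation over the orderings

*Proof of Proposition 3.1.* Fix $A\subset\mathbb Z^d\setminus\{0\}$ with $|A|=k$. For an ordering $\mathbf a=(a_0,\dots,a_k)$ of $A\cup\{0\}$, define
$$\pi(\mathbf a)=\prod_{i=1}^k\frac{K_{A_{i-1}}(a_{i-1},a_i)}{U_{A_{i-1}}(a_i)}.$$
Once $a_k$ is fixed, $\pi$ is the law of a random ordering, generated backwards. Indeed, when $a_k,\dots,a_i$ have been chosen, the set $A_{i-1}$ of remaining points is known, and we take $a_{i-1}=b\in A_{i-1}$ with probability $K_{A_{i-1}}(b,a_i)/U_{A_{i-1}}(a_i)$. So the sum of $\pi(\mathbf a)$ over the orderings with $a_0=0$ is at most $k$.

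Summing over these orderings, (2.5), Cauchy–Schwarz and Lemma 3.6 give
$$\mathbb P(A\subset\eta)^2\le\Big(\sum_{\mathbf a}M(\mathbf a)\Big)^2\le k\sum_{\mathbf a}\frac{M(\mathbf a)^2}{\pi(\mathbf a)}\le kC^{2k}\sum_{\mathbf a}\prod_{i=1}^kK_{A_{i-1}}(a_{i-1},a_i)\,U_{A_{i-1}}(a_i).$$
After summation over $A$, the right-hand side becomes a sum over all sequences $a_1,\dots,a_k$ of distinct nonzero points. The $i$-th factor depends only on $a_0,\dots,a_i$. We sum successively over $a_k,a_{k-1},\dots,a_1$, and by Lemma 3.7 each summation contributes at most a constant. $\square$

### 3.2 Proof of the lower bound

*Proof of the lower bound in Theorem 1.2.* The projection of $X$ on the last $d-1$ coordinates is transient. So with probability at least $c(2d)^{-n}$, the walk makes $n$ steps in the direction $e_1$ and never visits the first axis afterwards. In that case $\eta$ contains $0,e_1,\dots,ne_1$. We ask the same of $\eta'$. $\square$

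## 4 Intersection with a fixed set and with a simple random walk

### 4.1 Proof of the upper bounds

Let $\mathcal X$ be a random set independent of $\eta$, and let $N=|(\eta\cap\mathcal X)\setminus\{0\}|$. By Cauchy–Schwarz, $\mathbb E\binom Nk\le(\Sigma_k(\eta)\Sigma_k(\mathcal X))^{1/2}$. Since $\binom nk\ge(n/k)^k$, Proposition 3.1 gives, for $1\le k\le n$,
$$\mathbb P(|\eta\cap\mathcal X|>n)\le\mathbb P(N\ge n)\le(Ck/n)^k\,\Sigma_k(\mathcal X)^{1/2}.\tag{4.1}$$

*Proof of the upper bound in Theorem 1.3.* Theorem 1.1 implies that $\mathbb E[|\mathcal R\cap\mathcal R'|^k]\le C^kk^{kd/(d-2)}$. Dividing by $k!$, we get $\Sigma_k(\mathcal R)\le C^kk^{2k/(d-2)}$. The bound (4.1) is then at most $(C_1k^{(d-1)/(d-2)}/n)^k$ for some $C_1\ge1$. This is at most $e^{-k}$ for $k=\lfloor(n/(eC_1))^{(d-2)/(d-1)}\rfloor$. $\square$

*Proof of the upper bound in Theorem 1.4.* We may assume that $n\le|\Lambda|$. We have $\Sigma_k(\Lambda)\le\binom{|\Lambda|}k\le(e|\Lambda|/k)^k$. The bound (4.1) is then at most $(C_2k|\Lambda|/n^2)^{k/2}$ for some $C_2\ge1$. Take $k=\lfloor n^2/(e^2C_2|\Lambda|)\rfloor$, which is at most $n$. We obtain the bound $e^{-k}$, which also holds trivially when $k=0$. $\square$

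### 4.2 Proof of the lower bounds

Both lower bounds follow from one construction, whose proof we give last.

**Lemma 4.1.** *There exist $\ell_0,c_3,C_3>0$ such that for all integers $\ell\ge\ell_0$ and $s\ge2$,*
$$\mathbb P\big(|\eta\cap B(C_3s\ell)|\ge c_3s^d\ell^{d-2}\big)\ge\exp(-C_3s^d\ell^{d-4}).$$

*Proof of the lower bound in Theorem 1.4.* Let $\ell=\lfloor\epsilon(R^d/n)^{1/2}\rfloor$ and $s=\lfloor R/(C_3\ell)\rfloor$, for a small constant $\epsilon$. Once $\epsilon$ is fixed, the condition $n\le cR^d$ with $c$ small ensures that $\ell\ge\ell_0$. Since $n\ge R^{d-2}$, we have $\ell\le\epsilon R$. So for $\epsilon$ small, $s\ge2$ and $R/2\le C_3s\ell\le R$, and moreover
$$c_3s^d\ell^{d-2}\ge c_3(2C_3)^{-d}\epsilon^{-2}n>n.$$
Lemma 4.1 concludes, since $s^d\ell^{d-4}\lesssim R^d/\ell^4\lesssim n^2/R^d$. $\square$

*Proof of the lower bound in Theorem 1.3.* Let $R$ be a large integer. By Theorem 1.4, the set $\Lambda=\eta\cap B(R)$ has more than $R^{d-1}$ points with probability at least $\exp(-CR^{d-2})$. We condition on such a $\Lambda$ and use a standard covering argument (compare [7, Lemma 2.1]).

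Run the independent simple random walk for $R^{d-2}$ periods of $2R^2$ steps. Let $\widetilde{\mathbb P}$ be the law under which each period in turn is conditioned to end in $B(R)$. Each conditioning event has probability at least $c$, so $\mathbb P\ge c^{R^{d-2}}\widetilde{\mathbb P}$.

By the local central limit theorem, a period started in $B(R)$ hits a given $y\in B(R)$ during its first half, and then ends in $B(R)$, with probability at least $cR^{2-d}$. Under $\widetilde{\mathbb P}$, each point of $\Lambda$ is therefore hit with probability at least a constant $c'>0$. So a fraction at least $c'/2$ of $\Lambda$ is hit with $\widetilde{\mathbb P}$-probability at least $c'/2$. Altogether,
$$\mathbb P\big(|\eta\cap\mathcal R|>\tfrac{c'}2R^{d-1}\big)\ge\exp(-CR^{d-2}).$$
We take $R=\lceil(2n/c')^{1/(d-1)}\rceil$. $\square$

*Proof of Lemma 4.1.* Let $L=\lfloor\kappa\ell^{d-4}\rfloor$, where $\kappa$ is a small constant chosen below. We take $\ell_0$ large enough that $L\ge1$.

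We first define a path $y_0=0,y_1,\dots,y_{m+m'}$ in the lattice $\ell\mathbb Z^d$. It makes $L$ round trips along a Hamiltonian path of the grid $\{0,\ell,\dots,(s-1)\ell\}^d$, which takes $m=2L(s^d-1)$ steps. It then makes $m'=\rho's$ steps in the direction $-e_1$, where $\rho'$ is a large integer chosen below. No point is visited more than $2L+2$ times.

Let $t_i=3i\ell^2$, and call the part of $X$ between times $t_i$ and $t_{i+1}$ the *$i$-th block*. Let $H_0=\varnothing$, and $H_i=X[0,t_i-\ell^2]$ for $i\ge1$. Given constants $\rho\ge2$ and $\delta>0$, let $E_i$ be the event that the following five properties hold.

- **(a)** The $i$-th block stays within distance $\rho\ell$ of $y_i$, and ends within distance $\ell$ of $y_{i+1}$.
- **(b)** The $i$-th block avoids $H_i$.
- **(c)** If $i\ge1$, the sets $X[t_i+\ell^2,t_{i+1}]$ and $X[t_i-\ell^2,t_i]$ are disjoint.
- **(d)** At least $c_*\ell^2/2$ times in $[t_i+\ell^2,t_i+2\ell^2)$ are cut times of the $i$-th block.
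- **(e)** The sum of $G(X_{t_{i+1}},y)$ over the points $y\in H_{i+1}$ with $\|y-y_{i+1}\|\le\rho\ell$ is at most $\delta$.

Condition on the walk up to time $t_i$, and assume that $E_0,\dots,E_{i-1}$ hold. By the central limit theorem and Doob's inequality, we can fix $\rho$ and $q>0$ such that (a) has probability at least $q$ for all large $\ell$. Set $\delta=q/8$. We check that, for each other property, the probability that (a) holds and this property fails is at most $\delta$.

For (b), this follows from property (e) of the previous block. For (c), the probability of failure is at most $C\ell^2\sum_{t\ge\ell^2}t^{-d/2}\lesssim\ell^{4-d}$, which is small for large $\ell$. For (d), it follows from Lemma 2.2.

For (e), condition further on the walk up to time $t_{i+1}-\ell^2$. We may assume that the block has so far stayed within distance $\rho\ell$ of $y_i$. Only the blocks $l$ with $\|y_l-y_{i+1}\|\le2\rho\ell$ contribute to the sum, which thus has at most $CL\ell^2$ terms. By (2.1), the expectation of each term on the event (a) is at most
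$$C\ell^{-d}\sum_{x:\,\|x-y_{i+1}\|\le\ell}G(x,y)\lesssim\ell^{2-d}.$$
The expectation of the sum on (a) is therefore at most $C\kappa$. For $\kappa$ small, Markov's inequality gives the required bound.

So each $E_i$ has conditional probability at least $q/2$. Suppose that $E_i$ holds for all $i<m+m'$. Then the first $m$ blocks lie in $B(2\rho s\ell)$, while $\|X_{t_{m+m'}}\|\ge(\rho's-1)\ell$. For $\rho'$ large, the walk never returns to $B(2\rho s\ell)$ after time $t_{m+m'}$ with conditional probability at least $1/2$. All these events hold together with probability at least
$$\tfrac12(q/2)^{m+m'}\ge\exp(-Cs^d\ell^{d-4}).$$

On this event, let $t$ be one of the times given by (d) in a block $i<m$. We check that $X[0,t]$ is not visited after time $t$. For the rest of the $i$-th block, this follows from (b), (c) and (d). For the later blocks up to time $t_{m+m'}$, it follows from (b), since $X[0,t]\subset H_{i+1}$. After that time, the walk avoids $B(2\rho s\ell)$. Hence $t$ is a cut time of $X$, and $X_t\in\eta$. Distinct cut times give distinct points, so
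$$|\eta\cap B(2\rho s\ell)|\ge mc_*\ell^2/2\ge cs^d\ell^{d-2}.\qquad\square$$

## References

[1] A. Asselah and B. Schapira. Large deviations for intersections of random walks. *Comm. Pure Appl. Math.* 76 (2023). arXiv:2005.02735.

[2] M. T. Barlow and A. A. Járai. Geometry of uniform spanning forest components in high dimensions. *Canad. J. Math.* 71 (2019).

[3] M. T. Barlow and R. Masson. Exponential tail bounds for loop-erased random walk in two dimensions. *Ann. Probab.* 38 (2010).

[4] I. Benjamini. *Coarse Geometry and Randomness.* Lecture Notes in Mathematics 2100, Springer, 2013.

[5] I. Benjamini and G. Kozma. Loop-erased random walk on a torus in dimensions 4 and above. *Comm. Math. Phys.* 259 (2005).

[6] I. Benjamini, R. Pemantle and Y. Peres. Unpredictable paths and percolation. *Ann. Probab.* 26 (1998).

[7] N. Berger and Y. Peres. Detecting the trail of a random walker in a random scenery. *Electron. J. Probab.* 18 (2013).

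[8] J. T. Cox and R. Durrett. Oriented percolation in dimensions $d\ge4$: bounds and asymptotic formulas. *Math. Proc. Cambridge Philos. Soc.* 93 (1983).

[9] P. Erdős and S. J. Taylor. Some intersection properties of random walk paths. *Acta Math. Acad. Sci. Hungar.* 11 (1960).

[10] C. Garban and T. Spencer. Continuous symmetry breaking along the Nishimori line. *J. Math. Phys.* 63 (2022).

[11] K. M. Khanin, A. E. Mazel, S. B. Shlosman and Ya. G. Sinai. Loop condensation effects in the behavior of random walks. In *The Dynkin Festschrift*, Birkhäuser, 1994.

[12] G. F. Lawler. A self-avoiding random walk. *Duke Math. J.* 47 (1980).

[13] G. F. Lawler. *Intersections of Random Walks.* Birkhäuser, 1991.

[14] G. F. Lawler and V. Limic. *Random Walk: A Modern Introduction.* Cambridge University Press, 2010.

[15] R. Lyons. Random walks, capacity and percolation on trees. *Ann. Probab.* 20 (1992).

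[16] R. Pemantle. Choosing a spanning tree for the integer lattice uniformly. *Ann. Probab.* 19 (1991).

[17] B. Ráth and A. Sapozhnikov. Connectivity properties of random interlacement and intersection of random walks. *ALEA Lat. Am. J. Probab. Math. Stat.* 9 (2012).
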